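\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}

\begin{document}

\title{Geodesic languages for lamplighter groups and\\
Thompson's group $F$ without length formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cleary, Elder and Taback proved that the lamplighter groups and Thompson's
group $F$, with their standard generators, have infinitely many cone types and
admit no regular language of geodesics. We give a short proof which treats
every case with the same words, $t^{-1}at^{n+2}at^{-n}$. In $F$ we show that
these words are unique geodesics by following three points of the real line.
This replaces tree pair diagrams, Fordham's length formula and the construction
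of seesaw elements.
\end{abstract}

\section{Introduction}\label{sec:intro}

In this article we give an elementary proof of the main theorem of Cleary,
Elder and Taback \cite{CET}. It concerns Thompson's group
$$F=\langle x_0,x_1 \mid [x_0x_1^{-1},x_0^{-1}x_1x_0],\,
[x_0x_1^{-1},x_0^{-2}x_1x_0^2]\rangle$$
and the lamplighter groups $L_m=\Z_m\wr\Z$, in which $a$ generates $\Z_m$ and
$t$ generates $\Z$.

\begin{thm}[\cite{CET}]\label{thm:main}
The following hold for $(L_m,\{a,t\})$ with $m\geq2$, for $(L_2,\{t,ta\})$, and
for $(F,\{x_0,x_1\})$.
\begin{itemize}
\item No regular language of geodesic words contains a representative of every
group element.
\item The number of cone types is infinite.
\end{itemize}
\end{thm}

The difficult case is $F$. The proof in \cite{CET} applies the Pumping Lemma to
the seesaw elements of Cleary and Taback \cite{seesaw}. These are constructed
using Fordham's theorem \cite{Fordham}, which computes the length of an
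arbitrary element of $F$ from seven types of carets and a table of weights.
Wladis \cite{Wladis} takes the same route for the groups $F(N)$. Belk and Brown
\cite{BB} and Guba \cite{Guba} found simpler length formulas, but we know of no
earlier proof of Theorem \ref{thm:main} which does without one. The recently
announced theorem that $F$ is not automatic \cite{notauto} addresses a
different question, since a regular language need not have the fellow
traveller property.

We keep the pumping argument and change the elements. Put $t=x_0$ and $a=x_1$
in $F$, and in each of the groups let $g_n$ be the element represented by
$$w_n=t^{-1}a\,t^{n+2}a\,t^{-n},\qquad n\geq1.$$
In $F$, exponent sums and the motion of one point of $\R$ account for all but
at most two letters of a geodesic for $g_n$. Two more points then show that the
geodesic is $w_n$. A single relation shows that $w_nt^{-3}$ is not geodesic, so
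the suffix $t^{-n}$ cannot be pumped.

The closest precedent for this choice is in the work of Belk and Bux
\cite{BBux} on convexity. They also use elements which reach far to the left
and only slightly to the right, because to the right a pair
$x_0,x_0^{-1}$ can sometimes be traded for a pair $x_1,x_1^{-1}$. Hauze
\cite{Hauze} uses words with two occurrences of $x_1^{-1}$, and follows
individual points, to exclude nearly geodesic automatic structures. Both works
rely on a length formula. For the lamplighter groups we use the familiar
analysis of the cursor's route \cite{deadlamp,lamptat}. What is new here is the
direct argument which carries this analysis over to $g_n\in F$.

Theorem \ref{thm:main} is proved in Sections \ref{sec:defn}--\ref{sec:F}. The
last two sections are not needed for it. They recover the general theorem of
\cite{CET} on seesaw elements and the results of that paper on counter and
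context-free languages.

\section{Regular languages and cone types}\label{sec:defn}

Fix a group with a finite generating set. A {\em letter} is a generator or the
inverse of one. A word is {\em geodesic} if no shorter word represents the same
element; prefixes of geodesics are geodesic. A {\em language of geodesics} is a
set of geodesic words containing at least one representative of each element.

\begin{defn}[Cone type]
Let $u$ be a geodesic for $g$. The {\em cone type} of $g$ is the set of words
$v$ for which $uv$ is geodesic.
\end{defn}

This set does not depend on $u$. The cone types of \cite{CET} also contain
paths which end inside an edge. They determine ours, so there are at least as
many of them.

\begin{defn}[Blocked word]
Let $Y$ be a set of letters, and let $Y^N$ be the set of words of length $N$
over $Y$. A word $p$ is {\em $Y$-blocked} if, for some $N$, no word in $pY^N$
is geodesic.
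\end{defn}

\begin{lem}\label{lem:pump}
Suppose that for each $n\geq1$ there is an element all of whose geodesics have
the form $pv$, where $p$ is $Y$-blocked and $v\in Y^n$ for some set of letters
$Y$. Then there is no regular language of geodesics, and there are infinitely
many cone types.
\end{lem}

\begin{proof}
If an automaton with $n$ states accepts a language of geodesics, it accepts
such a word $pv$. Some state repeats while $v$ is read. Iterating the resulting
loop gives accepted words $pv'$ with $v'\in Y^*$ arbitrarily long, which is
impossible as $p$ is $Y$-blocked.

The second assertion follows in the standard way \cite{Cannon}. For any word
$u$, the set of $v$ with $uv$ geodesic is empty or a cone type. If there were
finitely many such sets, the language of all geodesics would be regular by the
Myhill--Nerode theorem.
\end{proof}

\section{The lamplighter groups with the wreath product generators}
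\label{sec:wreath}

A {\em walk} is a path in $\Z$ with steps $\pm1$. We write $i\to j$ for the
monotone walk from $i$ to $j$.

\begin{lem}\label{lem:walk}
Let $l\leq\min(0,e)$ and $r\geq\max(0,e)$. A shortest walk from $0$ to $e$
visiting $l$ and $r$ has $2(r-l)-|e|$ steps. It is $0\to l\to r\to e$ if $e>0$,
it is $0\to r\to l\to e$ if $e<0$, and it is either of these if $e=0$.
\end{lem}

\begin{proof}
Visiting $l$ and then $r$ takes at least $2(r-l)-e$ steps, and the other order
takes at least $2(r-l)+e$. In each case equality holds exactly when the three
legs are monotone.
\end{proof}

We call $a^{\pm1}$ the {\em $a$-letters} and $t^{\pm1}$ the {\em $t$-letters}.
The {\em height} $h(u)$ of a word $u$ is the exponent sum of $t$ in $u$. The
heights of the prefixes of a word trace its walk, with one step for each
$t$-letter. An $a$-letter which follows the prefix $u$ is {\em read at height}
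$h(u)$. The next lemma is a statement about words, so it will also apply to
$F$.

\begin{lem}\label{lem:word}
Let $w$ be a word of height $1$ and length at most $2n+5$. If $w$ reads an
$a$-letter at height at most $-1$ and another at height at least $n+1$, then
$w=t^{-1}a^{\pm1}t^{n+2}a^{\pm1}t^{-n}$ for some choice of the two signs.
\end{lem}

\begin{proof}
By Lemma \ref{lem:walk} there are at least $2n+3$ $t$-letters. So there are
exactly $2n+3$, the walk is $0\to-1\to n+1\to1$, and the only $a$-letters are
the two given ones, at its turning points.
\end{proof}

An element of $L_m$ consists of a cursor in $\Z$ and a bulb at each integer
with a state in $\Z_m$. Only finitely many bulbs are {\em lit}, that is, in a
nonzero state. The cursor of a word is its height, and a letter $a^{\pm1}$ read
at height $i$ adds $\pm1$ to bulb $i$. Thus $g_n$ has its cursor at $1$, has
bulbs $-1$ and $n+1$ in state $1$, and has no other bulb lit.

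\begin{thm}\label{thm:wreath}
For $m\geq2$, the group $L_m$ has no regular language of geodesics and has
infinitely many cone types with respect to $\{a,t\}$.
\end{thm}

\begin{proof}
A geodesic for $g_n$ reads $a$-letters at heights $-1$ and $n+1$, and is no
longer than $w_n$. By Lemma \ref{lem:word} it has length $2n+5$ and the form
$pt^{-n}$. The word $pt^{-n-2}$ has length $2n+7$ and represents
$g_nt^{-2}=t^{n+1}at^{-n-2}a$, which has length at most $2n+5$. So $p$ is
$\{t^{-1}\}$-blocked, and Lemma \ref{lem:pump} applies.
\end{proof}

\section{The lamplighter group with the automata generators}
\label{sec:automata}

In $L_2$ put $s=ta$. The letters in $U=\{t,s\}$ move the cursor one step up and
those in $D=\{t^{-1},s^{-1}\}$ move it one step down. So words in these letters
also have a walk, and a height $h$ equal to the final cursor position. Attach
bulb $i$ to the edge $[i-1,i]$. Then $s^{\pm1}$ switches the bulb on the edge
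it crosses, and $t^{\pm1}$ switches nothing. Since we may choose either kind of
letter at each step, we have the following.

\begin{itemize}
\item[$(*)$] A walk from $0$ to the cursor of $g$ is the walk of some word for
$g$ if and only if it crosses the edge of every lit bulb of $g$.
\end{itemize}

As with the seesaw-like elements of \cite{lamptat}, the set $D$ now takes the
place of the single letter $t^{-1}$.

\begin{thm}\label{thm:automata}
The group $L_2$ has no regular language of geodesics and has infinitely many
cone types with respect to $\{t,ta\}$.
\end{thm}

\begin{proof}
By $(*)$ and Lemma \ref{lem:walk}, a geodesic for $g_n$ has the walk
$0\to-2\to n+1\to1$. So it is $pv$ with $v\in D^n$. Every word in $pD^{n+2}$
has the walk $0\to-2\to n+1\to-1$, with $2n+7$ steps. The walk
$0\to n+1\to-2\to-1$ crosses the same edges in $2n+5$ steps. By $(*)$ the word
$p$ is $D$-blocked, and Lemma \ref{lem:pump} applies.
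\end{proof}

\section{Geodesics in Thompson's group $F$}\label{sec:F}

Recall that $t=x_0$ and $a=x_1$. We use three basic facts about $F$. First, its
relators are commutators, so the exponent sums of $t$ and of $a$ in a word
depend only on the element represented. Second, the elements
$x_j=t^{1-j}at^{j-1}$ satisfy
\begin{equation}\label{eq:rel}
x_jx_1=x_1x_{j+1}\qquad(j\geq2).
\end{equation}
These are among the relations of the usual infinite presentation
\cite[\S3]{CFP}. Third, $F$ acts on the right on $\R$ by the increasing
homeomorphisms
$$y\cdot t=y+1,\qquad
y\cdot a=\begin{cases} y & y\leq0,\\ 2y & 0\leq y\leq1,\\ y+1 & y\geq1.
\end{cases}$$
This is the well-known action described, as a left action, in \cite[\S3]{BB}.
The two relators act trivially because $ta^{-1}$ fixes $[1,\infty)$ pointwise,
while $t^{-1}at$ and $t^{-2}at^2$ fix $(-\infty,1]$ pointwise.

\begin{prop}\label{prop:unique}
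For each $n\geq1$, the word $w_n$ is the only geodesic for $g_n$ in $F$.
\end{prop}

\begin{proof}
The successive factors of $w_n$ move the points $-n$, $1$ and $2$ as follows.
$$\begin{array}{c|ccccc}
 & t^{-1} & a & t^{n+2} & a & t^{-n}\\ \hline
-n & -n-1 & -n-1 & 1 & 2 & 2-n\\
1 & 0 & 0 & n+2 & n+3 & 3\\
2 & 1 & 2 & n+4 & n+5 & 5
\end{array}$$
Let $w$ be a geodesic for $g_n$. It has height $1$ and length at most $2n+5$,
and the exponent sum of $a$ in $w$ is $2$.

{\em Step 1: $w$ reads an $a$-letter at height at least $n+1$.}
Suppose not. Since $a^{\pm1}$ fixes $(-\infty,0]$ pointwise, induction shows
that each prefix $u$ of $w$ sends $-n$ to $h(u)-n$. Then $w$ sends $-n$ to
$1-n$, contrary to the table.

{\em Step 2: $w$ reads an $a$-letter at negative height.}
By the table, $w$ increases the distance between the points $1$ and $2$. The
only letter which can increase the distance between two points is $a$, and it
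can do so only if the smaller point is less than $1$. Hence $w$ has a prefix
$ua$ with $1\cdot u<1$. Let $k$ be the number of letters $a^{-1}$ in $u$. The
letter $a$ moves no point to the left, and $a^{-1}$ moves each point by at most
$1$. So $1\cdot u\geq1+h(u)-k$, which gives
$$h(u)<k.$$

It remains to show that $k=0$. Suppose that $k\geq1$. The exponent sum of $a$
shows that $w$ has at least $2k+2$ $a$-letters, and by Step 1 it has at least
$2n+1$ $t$-letters. Its length is at most $2n+5$, so $k=1$ and its walk is
$0\to n+1\to1$. This walk is positive from its first step on, while
$h(u)\leq0$, so $u$ contains no $t$-letter. Then $ua$ consists of $a$-letters
and contains both $a$ and $a^{-1}$. It is not freely reduced, which is
impossible in a geodesic.

Lemma \ref{lem:word} now applies to $w$, and the exponent sum of $a$ makes both
signs positive.
\end{proof}

\begin{thm}\label{thm:F}
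The group $F$ has no regular language of geodesics and has infinitely many cone
types with respect to $\{x_0,x_1\}$.
\end{thm}

\begin{proof}
The only geodesic for $g_n$ is $pt^{-n}$, where $p=t^{-1}at^{n+2}a$. By
\eqref{eq:rel},
$$p\,t^{-n-3}=t^{n+1}x_{n+3}x_1\,t^{-n-3}=t^{n+1}x_1x_{n+4}\,t^{-n-3}
=t^{n+1}a\,t^{-n-3}a.$$
The first word has length $2n+8$ and the last has length $2n+6$. So $p$ is
$\{t^{-1}\}$-blocked, and Lemma \ref{lem:pump} applies.
\end{proof}

Explicitly, the cone type of $t^{-1}at^{n+2}a$ contains $t^{-n}$ but not
$t^{-n-3}$, so no cone type arises from more than three values of $n$. Theorems
\ref{thm:wreath}, \ref{thm:automata} and \ref{thm:F} together prove Theorem
\ref{thm:main}.

\section{Groups with seesaw elements}\label{sec:seesaw}

Say that a letter $z$ {\em shortens} $g$ if $gz$ has smaller word length than
$g$. An element $g$ is a {\em seesaw element of swing $n$} if, for some
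generator $x$, the letters which shorten $g$ are exactly $x$ and $x^{-1}$, and
for $z=x^{\pm1}$ and $1\leq i<n$ the only letter which shortens $gz^i$ is $z$.
The argument given for these elements in \cite{CET} is a special case of Lemma
\ref{lem:pump}.

\begin{thm}[\cite{CET}]
If a group has seesaw elements of arbitrarily large swing for a finite
generating set, then for that set it has no regular language of geodesics and
has infinitely many cone types.
\end{thm}

\begin{proof}
Reading a geodesic for a seesaw element of swing $n$ backwards, we see that it
is $pz^n$ with $z=x^{\pm1}$. The word $pz^{n+1}$ is not geodesic, so $pz^i$ is
$\{z\}$-blocked for every $i\geq0$, and Lemma \ref{lem:pump} applies.
\end{proof}

\section{Counter and context-free languages for the lamplighter groups}
\label{sec:counter}

Lemma \ref{lem:walk} also gives the remaining lamplighter theorems of
\cite{CET}. A {\em $k$-counter automaton} is a nondeterministic finite
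automaton, with $\epsilon$-moves allowed, whose edges carry vectors in $\Z^k$.
It accepts the words read along paths from the start state to an accept state
whose vectors sum to zero. A language is {\em counter} if it is $k$-counter for
some $k$.

Finite unions of $1$-counter languages are $1$-counter. The words with $h\geq0$
in a regular language form a $1$-counter language: keep the height in the
counter, and finish at a new state with an $\epsilon$-loop which subtracts $1$.
The conditions $h>0$, $h\leq0$ and $h<0$ are handled similarly.

\begin{thm}[\cite{CET}]
For $(L_2,\{t,ta\})$, the language of all geodesics is $1$-counter, and so is
some language containing exactly one geodesic for each element.
\end{thm}

\begin{proof}
Given $g$ with cursor $e$, let $[l,r]$ be the smallest interval containing $0$,
$e$ and the edges of the lit bulbs. By $(*)$, a word for $g$ is geodesic
exactly when its walk is a shortest walk of Lemma \ref{lem:walk}. So every
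geodesic is a freely reduced word which lies in $D^*U^*D^*$ and has $h\geq0$,
or lies in $U^*D^*U^*$ and has $h\leq0$.

Conversely, at each turn of such a word an extreme edge is crossed twice, by
letters which are not mutually inverse, and that edge is crossed at no other
time. Its bulb is therefore lit. So the range of the walk is $[l,r]$ and the
word is geodesic. This proves the first assertion.

For the second, require also that the first and last blocks be powers of $t$,
and that $h<0$ in the second family. Then $g$ determines the walk. The middle
block crosses each edge of $[l,r]$ once, so exactly one choice of its letters
gives $g$.
\end{proof}

\begin{thm}[\cite{CET}]
For $(L_m,\{a,t\})$, some language containing exactly one geodesic for each
element is $1$-counter. The language of all geodesics is context-free but not
counter.
\end{thm}

\begin{proof}
Let $C$ be the finite set of geodesic words of $\Z_m=\langle a\rangle$,
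including the empty word $\epsilon$. Given $g$ with cursor $e$, let $[l,r]$ be
the smallest interval containing $0$, $e$ and the lit bulbs. The numbers of
$t$-letters and of $a$-letters can be minimized independently. So a word for
$g$ is geodesic exactly when its walk is a shortest walk of Lemma
\ref{lem:walk} and the $a$-letters read at each height spell a word of $C$.
Taking the {\em mirror image}, which exchanges $t$ and $t^{-1}$, preserves
geodesics.

Fix one word of $C$ for each element of $\Z_m$, and let the $c_\nu$ range over
these. Consider the words $t^{-i}c_0tc_1\cdots tc_jt^{-k}$, with $i,j,k\geq0$,
in which $c_0\neq\epsilon$ if $i>0$ and $c_j\neq\epsilon$ if $k>0$. They form a
regular language. Those with $h\geq0$, together with the mirror images of those
with $h>0$, are geodesic and represent each element once: for $e\geq0$ we must
take $i=-l$, $j=r-l$ and $k=r-e$. This proves the first assertion.

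Next let $P$ be the language of the context-free grammar
$$P\to c\mid c_1t^{-1}Ptc_2\qquad(c\in C\setminus\{\epsilon\},\ c_1c_2\in C).$$
Put $A=\{\epsilon\}\cup t^{-1}Pt$ and let $B$ be the mirror image of $A$. The
geodesics with walk $0\to l\to r\to e$ and $e\geq0$ are the words in
\begin{align*}
&c_1Ac_2Bc_3 && (c_1c_2c_3\in C) && \text{for } e=0,\\
&c_1Ac_2\,t(Ct)^*c_3Bc_4 && (c_1c_2,\ c_3c_4\in C) && \text{for } e>0.
\end{align*}
The other geodesics are their mirror images. So the language of all geodesics
is a finite union of context-free languages, and is context-free.

Finally, suppose that a counter automaton with $q$ states accepts this
language. As in Elder's Swapping Lemma \cite{Elder}, we permute pieces of a
path, but a counting argument replaces the square-free words of \cite{CET}.
For $S\subseteq\{1,\dots,n\}$ put
$$u_S=b_1\cdots b_n,\qquad v_S=ta\,d_n\cdots d_1,\qquad
(b_i,d_i)=\begin{cases}(ta,\ t^{-1}) & i\in S,\\
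(t,\ t^{-1}a^{-1}) & i\notin S.\end{cases}$$
The word $u_Sv_S$ is geodesic. If $T\not\subseteq S$ then $u_Tv_S$ is not,
since it reads $a$ and $a^{-1}$ at the same height.

Fix an accepting path for each $u_Sv_S$, and cut the part reading $u_S$ into
$n$ pieces reading the $b_i$. The {\em type} of a piece consists of its initial
state, the word it reads and its final state. Record the number of pieces of
each type and the state reached after $u_S$. There are at most $q(n+1)^{2q^2}$
records, so for large $n$ two distinct sets $S$ and $T$ have the same record.
They have equal size, so $T\not\subseteq S$. Reorder the pieces for $S$ so that
their types occur in the same order as those for $T$. This gives a path reading
$u_T$ with the same endpoints and vector sum as the path reading $u_S$. Hence
$u_Tv_S$ is accepted, a contradiction.
\end{proof}

\end{document}
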